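\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\caA}{\mathcal A}
\newcommand{\caD}{\mathcal D}
\newcommand{\caH}{\mathcal H}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\Aloc}{\mathcal A_{\rm loc}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\unit}{\mathbb I}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of automorphic equivalence\\ within gapped phases in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

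\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moon and Ogata that the spectral flow transports a differentiable path of unique ground states, provided that there is a gap in the bulk. The central step becomes a positivity argument: a nonnegative function has zero derivative at an interior zero. The rest follows from the Lieb--Robinson bounds by dominated convergence. The bound on the derivative of the states, assumed in the original theorem, is not needed.
\end{abstract}

\section{Introduction}

Quasi-adiabatic continuation \cite{Has}, \cite{HW} associates a quasi-local flow with a path of Hamiltonians. Its thermodynamic limit, the spectral flow $\alpha_s$, was constructed in \cite{BMNS} and \cite{NSY}. There it is shown to transport ground states when the local Hamiltonians are uniformly gapped.

Moon and Ogata \cite{MO} proved that a gap in the bulk suffices, if the ground state $\varphi_s$ is unique and differentiable in $s$. This is the form suited to symmetry protected topological phases, whose indices are defined in the infinite system. Becker, Teufel and Wesle \cite{BTW} streamlined the argument and extended it to fermions and to super-polynomially decaying interactions, under a stronger regularity hypothesis on $\varphi_s$.

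Both proofs rest on the identity $\dot\varphi_s(I_s(A))=0$, where $I_s(A)$ is a weighted time average of $A$. They obtain it from the factorization $\varphi_s(B^*I_s(A))=\varphi_s(B^*)\varphi_s(A)$ by inserting for $B$ a specially constructed approximate unit, which has to be controlled in a weighted norm. They then differentiate the infinite-volume flow on observables that are not strictly local.

In this paper we remove both steps. For self-adjoint $A$, the observable $X=I_s(A)-\varphi_s(A)\unit$ annihilates the GNS vector of $\varphi_s$, and so does $|X|$. Hence the two functions
\[
r\longmapsto \varphi_r(|X|\pm X)\ \ge 0
\]
vanish at $r=s$. So do their derivatives, and subtraction gives $\dot\varphi_s(X)=0$. We only have to check that $|X|$ is well localized, and this follows from the H\"older continuity of the square root. For the second step we differentiate only the finite-volume flows. They keep local observables local, so the derivative of $\varphi_s$ has to be computed only on local observables.

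The average $I_s$, Lemma \ref{filter}, the plan of proving $\dot\varphi_s\circ I_s=0$, and the use of stationarity to compute $\dot\varphi_s$ are due to \cite{MO}. The decomposition into $|X|\pm X$ is the standard way of spanning a hereditary $C^*$-subalgebra by positive elements (see \cite{Ped}). We have not found it applied to this problem before. No result of \cite{MO} or \cite{BTW} is assumed. Besides textbook facts and the construction of $\alpha_s$ recalled below, we quote only the two Lieb--Robinson bounds (\ref{lr1}) and (\ref{lr2}). They are also inputs in \cite{MO}, and they involve neither a state nor a gap.

\medskip
We now fix the setting, which is that of \cite{MO}. Let $\caA$ be the quasi-local algebra of a spin system on $\bbZ^\nu$ with a fixed finite on-site dimension. We write $\caA_Z$ for the observables in a finite set $Z$, and $\Aloc$ for the union of these algebras. Distances $d(\cdot,\cdot)$ are taken in the maximum norm, $\bbN=\{1,2,\dots\}$, and $\Lambda_n=[-n,n]^\nu\cap\bbZ^\nu$. The trace-preserving conditional expectation onto $\caA_{\Lambda_N}$ is denoted by $\bbE_N$ (see Appendix \ref{app}).

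\begin{defn}
For a positive function $f$ decreasing to $0$, put
\[
\norm{A}_f:=\norm{A}+\sup_{N\in\bbN}\frac{\norm{A-\bbE_N(A)}}{f(N)},
\qquad \caD_f:=\{A\in\caA\mid \norm{A}_f<\infty\}.
\]
\end{defn}

Consider a path of uniformly bounded, finite range interactions $\Phi(Z;s)=\Phi(Z;s)^*\in\caA_Z$, $s\in[0,1]$. Set
\[
H_n(s):=\sum_{Z\subset\Lambda_n}\Phi(Z;s),\qquad
\tau_{s,n}^t(A):=e^{itH_n(s)}Ae^{-itH_n(s)}.
\]
As $n\to\infty$, $\tau_{s,n}^t$ converges strongly to a dynamics $\tau_s^t$, which we also write as $\tau^t_{s,\infty}$. Its generator $\delta_s$ is closed, and equals $i\sum_Z[\Phi(Z;s),\,\cdot\,]$ on $\Aloc$. A state $\varphi$ is a $\tau_s$-ground state if $-i\varphi(A^*\delta_s(A))\ge0$ for all $A\in D(\delta_s)$. Such a state is $\tau_s$-invariant. In its GNS triple $(\caH,\pi,\Omega)$, the dynamics is implemented by an operator $H\geq0$ with $H\Omega=0$, the bulk Hamiltonian: $\pi(\tau_s^t(A))=e^{itH}\pi(A)e^{-itH}$. See \cite{BR} for these facts.

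\begin{assum}[{\cite[Assumption 1.2]{MO}}]\label{assump}\leavevmode
\begin{description}
\item[(i)] Each map $s\mapsto\Phi(Z;s)$ is continuous and piecewise $C^1$, with derivative $\dot\Phi(Z;s)$.
\item[(ii)] For some $R\in\bbN$, $\Phi(Z;s)=0$ whenever $\operatorname{diam}Z\ge R$.
\item[(iii)] $K:=\sup_{s,Z}\big(\norm{\Phi(Z;s)}+|Z|\,\norm{\dot\Phi(Z;s)}\big)<\infty$.
\item[(iv)] $\displaystyle\lim_{\varepsilon\to0}\ \sup_Z\sup_{0<|r-s|<\varepsilon}
\Big\lVert\frac{\Phi(Z;r)-\Phi(Z;s)}{r-s}-\dot\Phi(Z;s)\Big\rVert=0$.
\item[(v)] Each $\tau_s$ has exactly one ground state, $\varphi_s$.
\item[(vi)] For some $\gamma>0$ and all $s$, the bulk Hamiltonian of $\varphi_s$ has spectrum in $\{0\}\cup[2\gamma,\infty)$.
\item[(vii)] For some $0<\beta<1$ and $\zeta(t):=e^{-t^\beta}$, the function $s\mapsto\varphi_s(A)$ is differentiable on $[0,1]$ for every $A\in\caD_\zeta$. Its derivative obeys $|\dot\varphi_s(A)|\le C_\zeta\norm{A}_\zeta$ with a constant $C_\zeta$.
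\end{description}
\end{assum}

By (iv), each $\Phi(Z;\cdot)$ is in fact $C^1$. By (vii) and the density of $\Aloc$, the path $\varphi_s$ is weak-$*$ continuous.

To define the spectral flow, let $a_n=a_1/(n\ln^2n)$ for $n\ge2$, with $a_1$ fixed by $\sum_{n\ge1}a_n=1/2$, and let
\[
\omega(t):=c\,\gamma\prod_{n=1}^\infty\Big(\frac{\sin(a_n\gamma t)}{a_n\gamma t}\Big)^2,
\qquad\text{with $c$ fixed by}\quad\int dt\,\omega(t)=1 .
\]
This function is even, nonnegative and bounded, and its Fourier transform is supported in $[-\gamma,\gamma]$. By \cite[Lemma 2.3]{BMNS}, there is a constant $C$ such that
\begin{equation}\label{decay}
\omega(t)\le C|t|\exp\Big(-\frac27\,\frac{\gamma|t|}{\ln^2(\gamma|t|)}\Big)\qquad\text{for large }|t|.
\end{equation}
Put
\[
D_n(s):=\int dt\,\omega(t)\int_0^tdu\,\tau^u_{s,n}\big(\dot H_n(s)\big),
\]
let $U_n$ solve $\dot U_n(s)=iD_n(s)U_n(s)$ with $U_n(0)=\unit$, and set $\alpha_{s,n}(A):=U_n(s)^*AU_n(s)$. By \cite{BMNS} and \cite{NSY}, the norm limits
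\begin{equation}\label{alphadef}
\alpha_s(A):=\lim_{n\to\infty}\alpha_{s,n}(A),\qquad A\in\caA,
\end{equation}
exist and form a strongly continuous path of automorphisms. The result we prove is \cite[Theorem 1.3]{MO}.

\begin{thm}\label{main}
If Assumption \ref{assump} holds, then $\varphi_s=\varphi_0\circ\alpha_s$ for every $s\in[0,1]$.
\end{thm}

\begin{rem}
The proof never uses the inequality in (vii). Moreover, uniqueness enters only through Lemma \ref{filter}. The theorem therefore also holds when (v) is replaced by the choice of $\tau_s$-ground states $\varphi_s$ whose bulk Hamiltonians have one-dimensional kernel.
\end{rem}

\section{Proof of Theorem \ref{main}}

Fix $\theta$ with $\beta<\theta<1$ and set $f(t):=e^{-t^\theta}$, so that $\Aloc\subset\caD_f\subset\caD_\zeta$. From now on, $Z$ runs over the family $\caZ$ of nonempty subsets of $\bbZ^\nu$ with diameter less than $R$. No other set contributes to a commutator with the Hamiltonian. We put
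\[
I_s(A):=\int dt\,\omega(t)\,\tau_s^t(A),\qquad
W(u):=\operatorname{sgn}(u)\int_{|u|}^\infty dt\,\omega(t).
\]
The function $W$, taken from \cite{BMNS}, is odd, and it is integrable by (\ref{decay}). For bounded continuous $F$, Fubini's theorem gives
\begin{equation}\label{W}
\int dt\,\omega(t)\int_0^tdu\,F(u)=\int du\,W(u)F(u).
\end{equation}

The following lemma, proved in Section \ref{tech}, collects what we need from the Lieb--Robinson bounds.

\begin{lem}\label{pre}
There are an even continuous function $G\ge1$ and numbers $w_Z>0$ such that
\[
\int du\,\big(\omega(u)+|W(u)|\big)\,G(u)<\infty,\qquad\sum_Zw_Z<\infty,
\]
and the following hold.
\begin{enumerate}
\item For each $A\in\Aloc$ there is a constant $C_A$ with
\[
\norm{\tau^u_{r,m}(\alpha_{s,n}^{-1}(A))}_f\le C_A\,G(u)
\]
for all $r,s\in[0,1]$, $u\in\bbR$, $n\in\bbN$ and $m\in\bbN\cup\{\infty\}$. In particular, taking $s=0$, we have $\norm{\tau_r^u(A)}_f\le C_AG(u)$.
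\item $\norm{[Q,Y]}\le w_Z\norm{Q}\,\norm{Y}_f$ for all $Q\in\caA_Z$ and $Y\in\caD_f$.
\item Every $Y\in\caD_f$ lies in $D(\delta_s)$, and $\delta_s(Y)=i\sum_Z[\Phi(Z;s),Y]$.
\end{enumerate}
\end{lem}

Integrating part 1 against $\omega$ shows that $I_s(\Aloc)\subset\caD_f$. So the next statement makes sense. It is proved in Section \ref{secprop}.

\begin{prop}\label{vanish}
For $A\in\Aloc$ and $0<s<1$, we have $\dot\varphi_s(I_s(A))=0$.
\end{prop}

This determines $\dot\varphi_s$ on local observables.

\begin{lem}\label{ode}
For $B\in\Aloc$ and $0<s<1$,
\begin{equation}\label{odeeq}
\dot\varphi_s(B)=-i\sum_Z\int du\,W(u)\,\varphi_s\big(\big[\tau_s^u(\dot\Phi(Z;s)),B\big]\big).
\end{equation}
\end{lem}

\begin{proof}
Let $r\in[0,1]$. Since $\varphi_r$ is $\tau_r$-invariant, $\varphi_r\circ\delta_r=0$. Parts 1 and 3 of Lemma \ref{pre} therefore give
\[
\frac{d}{du}\varphi_r(\tau_s^u(B))
=\varphi_r\big((\delta_s-\delta_r)(\tau_s^u(B))\big)
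=-i\sum_Z\varphi_r\big([\Phi(Z;r)-\Phi(Z;s),\tau^u_s(B)]\big).
\]
The left side equals $\varphi_r(\tau_s^u(\delta_s(B)))$, so it is bounded and continuous in $u$. Applying (\ref{W}) to it, we get
\[
\varphi_r(B)-\varphi_r(I_s(B))
=i\int du\,W(u)\sum_Z\varphi_r\big([\Phi(Z;r)-\Phi(Z;s),\tau^u_s(B)]\big).
\]
Both sides vanish at $r=s$. Divide by $r-s$ and let $r\to s$. The left side tends to $\dot\varphi_s(B)$, by Proposition \ref{vanish}. On the right, (iii) and parts 1 and 2 of Lemma \ref{pre} bound the $(Z,u)$ term by $KC_Bw_Z|W(u)|G(u)$. Dominated convergence and the weak-$*$ continuity of $\varphi_r$ yield
\[
\dot\varphi_s(B)=i\sum_Z\int du\,W(u)\,\varphi_s\big([\dot\Phi(Z;s),\tau_s^u(B)]\big).
\]
Now use $\varphi_s=\varphi_s\circ\tau_s^{-u}$ and substitute $u\to-u$. As $W$ is odd, this gives (\ref{odeeq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in\Aloc$, and take $n$ so large that $A\in\caA_{\Lambda_n}$. Set
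\[
B_n(s):=\alpha_{s,n}^{-1}(A)=U_n(s)AU_n(s)^*,\qquad F_n(s):=\varphi_s(B_n(s)).
\]
The path $B_n(s)$ stays in the finite-dimensional algebra $\caA_{\Lambda_n}$, and $\dot B_n=i[D_n,B_n]$. So $F_n$ is differentiable on $[0,1]$. For $0<s<1$, the product rule, Lemma \ref{ode} and (\ref{W}) give
\begin{equation}\label{Fn}
\dot F_n(s)=i\sum_Z\int du\,W(u)\,
\varphi_s\Big(\Big[\mathbf 1_{Z\subset\Lambda_n}\,\tau^u_{s,n}(\dot\Phi(Z;s))-\tau_s^u(\dot\Phi(Z;s)),\,B_n(s)\Big]\Big).
\end{equation}
For fixed $s,Z,u$, the integrand tends to $0$ as $n\to\infty$, because $\tau_{s,n}^u\to\tau_s^u$ strongly and $\norm{B_n(s)}=\norm{A}$. For $m\in\{n,\infty\}$, parts 1 and 2 of Lemma \ref{pre} give
\[
\norm{[\tau^u_{s,m}(\dot\Phi(Z;s)),B_n(s)]}
=\norm{[\dot\Phi(Z;s),\tau^{-u}_{s,m}(B_n(s))]}\le KC_Aw_ZG(u).
\]
Thus the integrand in (\ref{Fn}) is dominated by $2KC_Aw_Z|W(u)|G(u)$, independently of $n$ and $s$. Hence the functions $\dot F_n$ are uniformly bounded on $(0,1)$ and tend to $0$ pointwise. In particular $F_n$ is Lipschitz on $[0,1]$, and bounded convergence gives
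\[
\varphi_s(\alpha_{s,n}^{-1}(A))-\varphi_0(A)=\int_0^sdr\,\dot F_n(r)\longrightarrow0,\qquad s\in[0,1].
\]
Finally, $\norm{\alpha_{s,n}^{-1}(A)-\alpha_s^{-1}(A)}=\norm{A-\alpha_{s,n}(\alpha_s^{-1}(A))}\to0$ by (\ref{alphadef}). So $\varphi_s\circ\alpha_s^{-1}=\varphi_0$ on $\Aloc$, and hence on $\caA$.
\end{proof}

\section{Proof of Proposition \ref{vanish}}\label{secprop}

Fix $0<s<1$. Let $(\caH,\pi,\Omega)$ be the GNS triple of $\varphi_s$, and let $H$ be its bulk Hamiltonian. The gap is used only in the following lemma, which is \cite[Lemma 3.1]{MO}. We include its proof.

\begin{lem}\label{filter}
For all $A\in\caA$, we have $\pi(I_s(A))\Omega=\varphi_s(A)\Omega$.
\end{lem}

\begin{proof}
Let $P$ be the projection onto $\ker H$. The function $\lambda\mapsto\int dt\,\omega(t)e^{it\lambda}$ equals $1$ at $0$ and vanishes on $[2\gamma,\infty)$. Hence, by (vi),
\[
\pi(I_s(A))\Omega=\int dt\,\omega(t)e^{itH}\pi(A)\Omega=P\pi(A)\Omega .
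\]
Each unit vector $\xi\in\ker H$ defines a ground state, since
\[
-i\langle\xi,\pi(B^*\delta_s(B))\xi\rangle=\langle\pi(B)\xi,H\pi(B)\xi\rangle\ge0,\qquad B\in D(\delta_s).
\]
By (v), this state is $\varphi_s$. Polarization gives $P\pi(A)P=\varphi_s(A)P$, and we apply this identity to $\Omega$.
\end{proof}

The next lemma is the positivity argument. Of Assumption \ref{assump}, it uses only the differentiability in (vii).

\begin{lem}\label{pos}
If $X=X^*\in\caD_f$ and $\varphi_s(X^2)=0$, then $\dot\varphi_s(X)=0$.
\end{lem}

\begin{proof}
We first show that $|X|\in\caD_\zeta$. Recall that positive elements $S,T$ satisfy
\begin{equation}\label{sqrt}
\norm{S^{1/2}-T^{1/2}}\le\norm{S-T}^{1/2}.
\end{equation}
Indeed, with $\varepsilon=\norm{S-T}$, operator monotonicity of the square root gives $S^{1/2}\le(T+\varepsilon)^{1/2}\le T^{1/2}+\varepsilon^{1/2}$, and $S$ and $T$ can be exchanged. Put $X_N:=\bbE_N(X)$. Then $|X_N|\in\caA_{\Lambda_N}$ and $\norm{X^2-X_N^2}\le2\norm{X}\norm{X-X_N}$. By (\ref{best}) and (\ref{sqrt}),
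\[
\big\lVert\,|X|-\bbE_N(|X|)\big\rVert
\le2\big\lVert\,|X|-|X_N|\,\big\rVert
\le2\norm{X^2-X_N^2}^{1/2}
\le3\norm{X}_f\,e^{-N^\theta/2}.
\]
Since $\theta>\beta$, this proves $|X|\in\caD_\zeta$.

The functions $r\mapsto\varphi_r(|X|\pm X)$ are therefore differentiable, and they are nonnegative. Both vanish at $r=s$, because
\[
|\varphi_s(X)|\le\varphi_s(|X|)\le\varphi_s(X^2)^{1/2}=0 .
\]
As $s$ is an interior point of $[0,1]$, we get $\dot\varphi_s(|X|\pm X)=0$. The difference of these two equations is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
By linearity we may assume $A=A^*$. Then $X:=I_s(A)-\varphi_s(A)\unit$ is a self-adjoint element of $\caD_f$, and $\varphi_s(X^2)=\norm{\pi(X)\Omega}^2=0$ by Lemma \ref{filter}. Since $\dot\varphi_s(\unit)=0$, Lemma \ref{pos} gives $\dot\varphi_s(I_s(A))=\dot\varphi_s(X)=0$.
\end{proof}

\section{Technical Lemmas}\label{tech}

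It remains to prove Lemma \ref{pre}. We quote the following Lieb--Robinson bounds, which hold for every $C^1$ path of interactions satisfying (ii) and (iii). There are constants $C,v,\kappa>0$ such that, for all disjoint nonempty finite sets $S,T\subset\bbZ^\nu$ and all $A\in\caA_S$, $Q\in\caA_T$,
\begin{align}
\norm{[\tau^u_{s,m}(A),Q]}&\le C|S|\,\norm{A}\norm{Q}\,e^{v|u|-d(S,T)},\label{lr1}\\
\norm{[\alpha_{s,n}(Q),A]}&\le C|S|\,\norm{A}\norm{Q}\,
\exp\Big(-\frac{\kappa\, d(S,T)}{\ln^2(2+d(S,T))}\Big).\label{lr2}
\end{align}
Here $s\in[0,1]$, $u\in\bbR$, $m\in\bbN\cup\{\infty\}$ and $n\in\bbN$ are arbitrary. For (\ref{lr1}) see \cite{LR} and \cite[Section 3]{NSY}. For (\ref{lr2}) see \cite[Theorem 4.5]{BMNS} and \cite[Section 6]{NSY}. In (\ref{lr2}), $\gamma$ enters only as a parameter of $\omega$, and no spectral gap is required.

\begin{proof}[Proof of Lemma \ref{pre}]
Take $G(u):=e^{(4v|u|)^\theta}$. It increases with $|u|$, so Tonelli's theorem and (\ref{decay}) give
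\[
\int du\,\big(\omega(u)+|W(u)|\big)G(u)\le\int dt\,\omega(t)\,(1+|t|)\,G(t)<\infty .
\]

1. Let $A\in\caA_{\Lambda_k}$, $B:=\alpha_{s,n}^{-1}(A)$ and $Y:=\tau^u_{r,m}(B)$, so that $\norm{Y}=\norm{B}=\norm{A}$. The constants $c_1,c_2$ below do not depend on $r,s,u,m,n$. We have $\norm{[B,Q]}=\norm{[A,\alpha_{s,n}(Q)]}$, and $x/\ln^2(2+x)$ grows faster than $x^\theta$. So (\ref{lr2}) and (\ref{comm}) give
\[
\norm{B-\bbE_M(B)}\le c_1f(2M)\qquad\text{for } M\ge k .
\]
After enlarging $c_1$, this holds for all $M\in\bbN$.

Let $N\in\bbN$. If $N<4v|u|$, then $G(u)f(N)\ge1$, and hence
\[
\norm{Y-\bbE_N(Y)}\le2\norm{A}\,G(u)f(N).
\]
If $N\ge4v|u|$, put $M:=\lceil N/2\rceil$ and write $B=(B-\bbE_M(B))+\bbE_M(B)$. Applying (\ref{lr1}) and (\ref{comm}) to the second term, we obtain
\begin{align*}
\norm{Y-\bbE_N(Y)}
&\le2\norm{B-\bbE_M(B)}+C|\Lambda_M|\,\norm{A}\,e^{v|u|-(N+1-M)}\\
&\le2c_1f(N)+C(2N+1)^\nu\norm{A}\,e^{-N/4}\ \le\ c_2f(N).
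\end{align*}
The two cases together prove part 1.

2. Let $\ell:=d(\{0\},Z)$. If $\ell\le1$, take $w_Z:=2$. If $\ell\ge2$, then $Q$ commutes with $\bbE_{\ell-1}(Y)$, and we can take $w_Z:=2f(\ell-1)$. At most $2^{|\Lambda_R|}|\Lambda_\ell|$ sets in $\caZ$ lie at distance $\ell$ from the origin, so $\sum_Zw_Z<\infty$.

3. The maps $\bbE_N$ are commuting contractions, so $\norm{\bbE_N(Y)}_f\le\norm{Y}_f$. Also $\bbE_N(Y)\to Y$ in norm. By part 2 and dominated convergence,
\[
\delta_s(\bbE_N(Y))=i\sum_Z[\Phi(Z;s),\bbE_N(Y)]\longrightarrow i\sum_Z[\Phi(Z;s),Y].
\]
The claim follows because $\delta_s$ is closed.
\end{proof}

\appendix
\section{Conditional expectation $\bbE_N$}\label{app}

The map $\bbE_N$ applies the normalized trace at every site outside $\Lambda_N$. It is a $*$-preserving projection of norm one onto $\caA_{\Lambda_N}$. These projections commute with each other and converge strongly to the identity. We use two standard estimates, valid for all $Y\in\caA$:
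\begin{align}
\norm{Y-\bbE_N(Y)}&\le2\norm{Y-Y'}\qquad\text{for every }Y'\in\caA_{\Lambda_N},\label{best}\\
\norm{Y-\bbE_N(Y)}&\le\sup\big\{\norm{[Y,U]}\ \big|\ U\in\caA_{\Lambda_k\setminus\Lambda_N}\text{ unitary},\ k>N\big\}.\label{comm}
\end{align}
The first holds because $\mathrm{id}-\bbE_N$ annihilates $Y'$. For the second, average $UYU^*$ over the unitary group of $\caA_{\Lambda_k\setminus\Lambda_N}$ with respect to Haar measure. This averaging is a contraction on $\caA$ which agrees with $\bbE_N$ on $\caA_{\Lambda_k}$. The averages therefore converge to $\bbE_N(Y)$ as $k\to\infty$. Since $\norm{Y-UYU^*}=\norm{[Y,U]}$, we obtain (\ref{comm}).

\begin{thebibliography}{BMNS}

\bibitem[BMNS]{BMNS}
S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims,
\emph{Automorphic equivalence within gapped phases of quantum lattice systems},
Commun. Math. Phys. \textbf{309} (2012), 835--871. arXiv:1102.0842.

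\bibitem[BTW]{BTW}
L.~Becker, S.~Teufel and M.~Wesle,
\emph{Automorphic equivalence within gapped phases of infinitely extended fermion systems},
arXiv:2507.13321 (2025).

\bibitem[BR]{BR}
O.~Bratteli and D.~W.~Robinson,
\emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[H]{Has}
M.~B.~Hastings,
\emph{Lieb--Schultz--Mattis in higher dimensions},
Phys. Rev. B \textbf{69} (2004), 104431.

\bibitem[HW]{HW}
M.~B.~Hastings and X.-G.~Wen,
\emph{Quasiadiabatic continuation of quantum states: The stability of topological ground-state degeneracy and emergent gauge invariance},
Phys. Rev. B \textbf{72} (2005), 045141.

\bibitem[LR]{LR}
E.~H.~Lieb and D.~W.~Robinson,
\emph{The finite group velocity of quantum spin systems},
Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem[MO]{MO}
A.~Moon and Y.~Ogata,
\emph{Automorphic equivalence within gapped phases in the bulk},
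J. Funct. Anal. \textbf{278} (2020), 108422. arXiv:1906.05479.

\bibitem[NSY]{NSY}
B.~Nachtergaele, R.~Sims and A.~Young,
\emph{Quasi-locality bounds for quantum lattice systems. I. Lieb--Robinson bounds, quasi-local maps, and spectral flow automorphisms},
J. Math. Phys. \textbf{60} (2019), 061101. arXiv:1810.02428.

\bibitem[P]{Ped}
G.~K.~Pedersen,
\emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\end{thebibliography}
\end{document}
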